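\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\Wil{\mathcal{W}}
\def\gab{\mathcal{G}}
\def\cR{\mathcal{R}}
\def\cQ{\mathcal{Q}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\title{Wilson bases for time-frequency lattices of general volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kutyniok and Strohmer constructed orthonormal Wilson bases for $L^2(\RR)$ on lattices of volume $\frac12$. We construct Wilson bases with two peaks and a Schwartz window on every lattice whose volume is a reduced fraction $p/q\le\frac12$ with $q$ even. The resulting redundancies are dense in $[2,\infty)$. This range is optimal: in any dimension, a lattice of volume strictly between $\frac12$ and $1$ carries no Wilson basis, whatever the window and the number of terms. We then treat non-symplectic lattices in $\RR^{2d}$. For every $d$, the closure of the set of lattices carrying a Wilson basis consists exactly of the lattices with volume in $(0,\frac12]\cup\{1\}$. For $d\ge2$ every rational volume in this set occurs.
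\end{abstract}

\section{Introduction}\label{s:intro}

By the Balian--Low theorem, the window of an orthonormal Gabor basis cannot be well localized in both time and frequency \cite{Gro01}. Wilson bases \cite{Wil87,DJJ91} avoid this obstruction. Their elements are linear combinations of Gabor atoms located at two mirror points of a lattice of volume $\frac12$. Kutyniok and Strohmer \cite{KS05} extended the construction from rectangular to general lattices of volume $\frac12$ in the plane; see also \cite{Woj08}. They observed that no construction was known for any other volume, and they asked for an extension to non-symplectic lattices in higher dimensions. The question of other redundancies had also been raised by Gr\"ochenig \cite[p.~168]{Gro01}.

Several partial answers have been given. Wojdy{\l}{\l}o \cite{Woj11} obtained tight Wilson frames, which are not bases, from Gabor frames of redundancy $3$. Bhimani and Okoudjou \cite{BO} obtained two-term Parseval Wilson frames for volumes below $\frac12$, and showed that for integer redundancy at least $3$ these systems cannot be well-localized orthonormal bases. Bownik, Jakobsen, Lemvig and Okoudjou \cite{BJLO17} constructed orthonormal Wilson bases for $L^2(\RR^d)$ on certain lattices of volume $2^{-k}$, $k\le d$, and on their symplectic images. Localization is more delicate for $d\ge2$, since some lattices of volume less than $1$ admit no Gabor frame with a Schwartz window \cite{DLT26,CP26}. To our knowledge, the literature contains no orthonormal Wilson basis of non-integer redundancy, and no result that excludes a redundancy larger than $1$ independently of the formula for the coefficients.

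We keep the two basic features of a Wilson basis. There is a single window, and each basis function is a combination of boundedly many atoms located near one orbit of a finite group, such as a pair of mirror points. The coefficients are left free (Definition~\ref{d:wilson}). We prove the following.

\begin{enumerate}
\item[(i)] Every lattice in $\RR^2$ whose volume is a reduced fraction $p/q\le\frac12$ with $q$ even carries a Wilson basis with two peaks and a Schwartz window (Theorem~\ref{t:plane}). The coefficients are explicit and each basis function has at most $2(q-p)$ terms. The case $p/q=\frac12$ recovers the existence result of \cite{KS05}.
\item[(ii)] If a lattice in $\RR^{2d}$ carries a Wilson basis, with any window in $L^2(\RR^d)$, then its volume is at most $\frac12$ or equal to $1$ (Theorem~\ref{t:gap}).
\item[(iii)] Wilson bases exist on a family of lattices with block triangular generator matrices, most of which are not symplectic (Proposition~\ref{p:triang}). Consequently the lattices carrying a Wilson basis are dense among all lattices allowed by (ii), and for $d\ge2$ they realize every rational volume allowed by (ii) (Theorems~\ref{t:closure} and~\ref{t:rational}).
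\end{enumerate}

In contrast to the classical case, the underlying Gabor frame is not required to be tight. The cases that we do not decide, among them irrational volumes, are listed in Section~\ref{s:conc}.

\subsection{Notation}\label{ss:not}

We refer to \cite{Gro01} for the basic theory of Gabor frames. A lattice is a set $\Lambda=A\ZZ^{2d}$ with $A\in GL(2d,\RR)$. Its volume is $\vol(\Lambda)=|\det A|$ and its redundancy is $1/\vol(\Lambda)$. Two lattices are close if they have close generator matrices. For $\lambda=(x,y)\in\RR^{2d}$ we write
\[
g_\lambda(s)=\pi(\lambda)g(s)=e^{2\pi i y\cdot s}g(s-x),\qquad \gab(g,\Lambda)=\{g_\lambda\}_{\lambda\in\Lambda}.
\]
The symplectic form is $\sigma((x,y),(x',y'))=x\cdot y'-x'\cdot y$. The standard unit vectors of a sequence space are denoted by $\delta_n$.

\begin{definition}\label{d:wilson}
Let $g\in L^2(\RR^d)$ and let $\Lambda\subset\RR^{2d}$ be a lattice. A family $\{\psi_j\}$ is a \emph{Wilson system} on $\Lambda$ with window $g$ if there are a finite group $\cR$ of linear maps preserving $\Lambda$, points $\lambda_j\in\Lambda$ and a number $r_0$ such that
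\[
\psi_j\in\operatorname{span}\{g_\lambda:\ \lambda\in\Lambda,\ \operatorname{dist}(\lambda,\cR\lambda_j)\le r_0\}\qquad\text{for all }j.
\]
It has \emph{two peaks} if $\cR$ can be taken of order two. It is a \emph{Wilson basis} if it is an orthonormal basis for $L^2(\RR^d)$.
\end{definition}

This covers the Wilson systems of \cite{DJJ91,KS05,BJLO17,BO}. For every symplectic matrix $\mathcal A$ there is a unitary metaplectic operator $U$, preserving the Schwartz space, such that $U\pi(\lambda)U^{-1}$ is a unimodular multiple of $\pi(\mathcal A\lambda)$ for every $\lambda$ \cite[Section~9.4]{Gro01}. As in \cite{KS05}, $U$ maps a Wilson basis on $\Lambda$ to a Wilson basis on $\mathcal A\Lambda$. The new window is $Ug$ and the new group is $\mathcal A\cR\mathcal A^{-1}$.

We will use two known results.

\begin{theorem}\label{t:known}
Let $\Lambda\subset\RR^{2d}$ be a lattice.
\begin{enumerate}
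\item[\rm(a)] {\rm(Linnell \cite{Lin99})} For $0\ne g\in L^2(\RR^d)$, every finite subfamily of $\gab(g,\Lambda)$ is linearly independent.
\item[\rm(b)] {\rm(Bekka \cite{Bek04})} If $\vol(\Lambda)=1$, then $\gab(g,\Lambda)$ is an orthonormal basis for some $g\in L^2(\RR^d)$.
\end{enumerate}
\end{theorem}

Finally, we set
\[
\cQ=\{p/q:\ p,q\in\mathbb N,\ \gcd(p,q)=1,\ q\text{ even},\ 0<p/q\le\tfrac12\}.
\]
This set is dense in $(0,\frac12]$.

\section{Wilson bases for general volumes -- the planar case}\label{s:plane}

We will choose the coefficients so that the frame operator of the Wilson system commutes with all time-frequency shifts of the lattice, although the system itself is not invariant under them. Orthonormalization then changes only the window. For volume $\frac12$ this property follows from the identity between the Wilson and Gabor frame operators found in \cite{BJLO17}.

Fix integers $1\le p\le a$, put $q=2a$, and let $c$ be an integer coprime to $q$. For the moment $p$ and $q$ need not be coprime. For $-p\le l<p$ and $n\in\ZZ$ define
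\[
\xi_l=\frac{(2l+1)\pi}{q},\qquad
m_l=\prod_{\substack{-p\le l'<p\\ l'\ne l}}\Big|\sin\frac{\xi_l-\xi_{l'}}2\Big|^{-1},\qquad
t(n)=\sum_{l=-p}^{p-1}m_le^{in\xi_l}.
\]
Let $T_N$ be the matrix $(t(j-j'))_{0\le j,j'<N}$. The first lemma is an explicit instance of the known fact that two interlacing sets on the circle carry positive measures with the same low moments, cf.\ \cite{GK}.

\begin{lemma}\label{l:t}
The sequence $t$ is real and even, $T_N$ is positive definite for $N\le2p$, and
\[
t(n+q)=-t(n)\quad(n\in\ZZ),\qquad t(n\pm a)=0\quad(|n|<p).
\]
\end{lemma}

\begin{proof}
The $2p$ points $z_l=e^{i\xi_l}$ are distinct and satisfy $z_l^a=(-1)^li$. Moreover $\xi_{-1-l}=-\xi_l$ and $m_{-1-l}=m_l>0$. This gives everything except the last claim. Since $\sum_l\xi_l=0$,
\[
\prod_{l'\ne l}(z_l-z_{l'})=\prod_{l'\ne l}2i\,e^{i(\xi_l+\xi_{l'})/2}\sin\frac{\xi_l-\xi_{l'}}2
=\frac{(2i)^{2p-1}(-1)^{p-1-l}z_l^{p-1}}{m_l}.
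\]
By Lagrange interpolation, $\sum_l z_l^k/\prod_{l'\ne l}(z_l-z_{l'})=0$ for $0\le k\le 2p-2$. Hence $t(n\pm a)=\pm i\sum_l(-1)^lm_lz_l^n=0$ for $|n|<p$.
\end{proof}

Define vectors $u_j=(u_j(r))_{0\le r<p}\in\RR^p$ by
\begin{equation}\label{e:u}
u_j=T_p^{-1/2}\big(t(j-r)\big)_{0\le r<p}\quad\text{for }-a\le j<a+p,\qquad u_j=0\quad\text{otherwise}.
\end{equation}
By Lemma~\ref{l:t}, in fact $u_j=0$ unless $p-a\le j<a$.

\begin{lemma}\label{l:u}
For $0\le j,j'<a+p$ we have
\[
u_j\cdot u_{j'}+u_{j-a}\cdot u_{j'-a}=t(j-j'),\qquad
u_{j-a}\cdot u_{j'}-u_j\cdot u_{j'-a}=t(j-j'-a).
\]
\end{lemma}

\begin{proof}
The vectors $v_n=(m_l^{1/2}z_l^n)_l\in\CC^{2p}$ satisfy $\ip{v_n}{v_{n'}}=t(n-n')$. By Lemma~\ref{l:t}, the families $v_0,\dots,v_{p-1}$ and $v_a,\dots,v_{a+p-1}$ are orthogonal to each other, and both have Gram matrix $T_p$. Applying $T_p^{-1/2}$ to each family therefore gives an orthonormal basis of $\CC^{2p}$. For $0\le j<a+p$, the coordinates of $v_j$ in this basis are $(u_j,u_{j-a})$, and those of $v_{j-a}$ are $(u_{j-a},-u_j)$. Now compute $\ip{v_j}{v_{j'}}$ and $\ip{v_{j-a}}{v_{j'}}$.
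\end{proof}

The coefficients of our Wilson system are the entries of the vectors $w_k\in\cH=\CC^p\otimes\ell^2(\ZZ)$, $k\in\ZZ$, given by
\begin{equation}\label{e:w}
w_k(r,\nu)=\sum_{j:\ k=cj+q\nu}u_j(r)\;+\;i\sum_{j:\ k=c(j+a)-q\nu}u_j(r).
\end{equation}
Define $V_j:\ell^2(\ZZ)\to\cH$ by $V_j\delta_\nu=w_{cj+q\nu}$. On $\ell^2(\ZZ)$ let $\tau\delta_\nu=\delta_{\nu+1}$, $J\delta_\nu=\delta_{-\nu}$ and $J_s=(-1)^sJ\tau^{cs}$. Each $J_s$ is a self-adjoint involution, and $J_s\tau^{-1}=\tau J_s$. Note that any $p+1$ consecutive integers lie in one of the intervals $I_s=[sa,(s+1)a+p)$, $s\in\ZZ$.

\begin{lemma}\label{l:V}
For $j,j'\in I_s$ we have
\begin{equation}\label{e:V}
V_{j'}^*V_j=t(j-j')I+i\,t(j-j'-a)J_s ,
\end{equation}
and the second term vanishes if $|j-j'|<p$. Moreover, for every $n\in\ZZ$ the operator $[V_{n+1},\dots,V_{n+p}]:\ell^2(\ZZ)^p\to\cH$ is invertible.
\end{lemma}

\begin{proof}
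Since $\gcd(c,q)=1$, the solutions $(j',\nu')$ of $cj'+q\nu'=cj+q\nu$ are the pairs $(j-qs,\nu+cs)$, $s\in\ZZ$. Thus \eqref{e:w} gives
\[
V_j=\sum_{s\in\ZZ}u_{j-sa}\otimes H_s,\qquad H_{2s}=\tau^{cs},\quad H_{2s+1}=iJ\tau^{cs}.
\]
The operators $H_s$ are unitary and $H_s^*H_{s+1}=iJ_s$. For $j\in I_s$ only the terms with indices $s$ and $s+1$ can be non-zero, so
\[
V_j=(I\otimes H_s)\big(u_{j-sa}\otimes I+i\,u_{j-sa-a}\otimes J_s\big).
\]
Lemma~\ref{l:u} now gives \eqref{e:V}, and Lemma~\ref{l:t} gives the vanishing of the second term.

Choose $s$ with $n+1,\dots,n+p\in I_s$. Then $[V_{n+1},\dots,V_{n+p}]=(I\otimes H_s)(A\otimes I+iB\otimes J_s)$ for certain $p\times p$ matrices $A,B$. This operator is injective, because its Gram operator is $T_p\otimes I$. On the two eigenspaces of $J_s$ the second factor acts as the square matrices $A\pm iB$. These are injective, hence invertible.
\end{proof}

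From now on in this section we assume that $p/q\in\cQ$ is reduced, and we choose integers $c,b$ with
\[
pc-qb=1.
\]
We first work on the rectangular lattice $\Gamma=p\ZZ\times\frac1q\ZZ$.

\begin{definition}\label{d:W}
For $g\in L^2(\RR)$, the system $\Wil(g,\Gamma)$ consists of the functions
\[
\psi_{r,\nu,m}=\sum_{k\in\ZZ}w_k(r,\nu)\,g_{pk,\,m/q}
=\sum_{j=p-a}^{a-1}u_j(r)\Big(g_{p(cj+q\nu),\,m/q}+i\,g_{p(cj+ca-q\nu),\,m/q}\Big),
\]
where $0\le r<p$ and $\nu,m\in\ZZ$.
\end{definition}

The atoms in $\psi_{r,\nu,m}$ lie within a fixed distance of the two points $(\pm pq\nu,m/q)$. Hence this is a Wilson system with two peaks. For $p/q=\frac12$ and $c=1$ it consists, up to a constant factor, of the two-term functions $g_{2\nu,m/2}+i\,g_{1-2\nu,m/2}$. This is a variant of the classical system in which time, rather than frequency, is reflected.

\begin{proposition}\label{p:rect}
Let $h\in C^\infty(\RR)$ be positive on $(0,p+1)$ and zero elsewhere. Then $\Wil(h,\Gamma)$ is a Riesz basis for $L^2(\RR)$ with frame operator
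\begin{equation}\label{e:S}
Sf(x)=q\sum_{|l|\le p}t(l)\Big(\sum_{k\in\ZZ}h(x-pk)h(x-pk-l)\Big)f(x+qbl).
\end{equation}
The function $g=S^{-1/2}h$ is a Schwartz function, and $\Wil(g,\Gamma)$ is an orthonormal basis for $L^2(\RR)$.
\end{proposition}

\begin{proof}
Let $\psi_{r,\nu,m}$ denote the elements of $\Wil(h,\Gamma)$. For $x\in\RR$ define $M(x):\ell^2(\ZZ)\to\cH$ by
\[
M(x)\delta_n=\sum_kh(x+qn-pk)\,w_k=\big(\psi_{r,\nu,0}(x+qn)\big)_{r,\nu}.
\]
If $f=\sum\gamma_{r,\nu,m}\psi_{r,\nu,m}$ and $\hat\gamma_{r,\nu}(x)=\sum_m\gamma_{r,\nu,m}e^{2\pi imx/q}$, then $(f(x+qn))_n=M(x)^T\hat\gamma(x)$. So the synthesis operator of $\Wil(h,\Gamma)$ is unitarily equivalent to multiplication by $q^{1/2}M(x)^T$, where $x$ runs through any interval of length $q$.

We first compute $M(x)^*M(x)$. The map $(j,\nu)\mapsto(k,n)=(cj+q\nu,\,bj+p\nu)$ is a bijection of $\ZZ^2$, and $pk-qn=j$. Therefore
\begin{equation}\label{e:M}
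M(x)=\sum_jh(x-j)\,V_jE_j^*,\qquad\text{where }E_j\delta_\nu=\delta_{bj+p\nu}.
\end{equation}
The isometries $E_j$ satisfy $E_{j+p}=E_j\tau^b$. Since $\gcd(b,p)=1$, the ranges of any $p$ consecutive ones form an orthogonal decomposition of $\ell^2(\ZZ)$.

Let $N=\lfloor x\rfloor$. Only the indices $N-p\le j\le N$ contribute to \eqref{e:M}, and they lie in one interval $I_s$. Insert \eqref{e:V} into $M(x)^*M(x)$. The second term of \eqref{e:V} appears only for $\{j,j'\}=\{N-p,N\}$. Since $t(-p-a)=-t(p-a)$, its total contribution is
\[
i\,t(p-a)\,h(x-N)\,h(x-N+p)\;E_{N-p}\big(J_s\tau^{-b}-\tau^bJ_s\big)E_{N-p}^*=0 .
\]
Hence
\begin{equation}\label{e:MM}
M(x)^*M(x)=\sum_{j,j'}t(j-j')\,h(x-j)\,h(x-j')\,E_{j'}E_j^* .
\end{equation}

Next we show that $M(x)$ is invertible. Since $p+1\le2p$, the least eigenvalue $\kappa$ of $T_{p+1}$ is positive. By \eqref{e:MM},
\[
\|M(x)y\|^2\ge\kappa\sum_jh(x-j)^2\|E_j^*y\|^2=\kappa\sum_n|y_n|^2\sum_kh(x+qn-pk)^2 .
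\]
Thus the operators $M(x)$ are uniformly bounded below. By \eqref{e:M} they are uniformly bounded and depend norm-continuously on $x$. At an integer $x=N$, exactly the indices $N-p,\dots,N-1$ contribute to \eqref{e:M}, so $M(N)$ is invertible by Lemma~\ref{l:V}. The uniform lower bound and a Neumann series show that the set of $x$ for which $M(x)$ is invertible is open and closed. Hence every $M(x)$ is invertible, and $\Wil(h,\Gamma)$ is a Riesz basis.

Its frame operator is $Sf(x)=q\sum_n\ip{M(x)\delta_0}{M(x)\delta_n}f(x+qn)$. Now $E_j^*\delta_0\neq0$ only if $j\in p\ZZ$, and in that case $E_{j+l}E_j^*\delta_0=\delta_{bl}$. So \eqref{e:MM} gives \eqref{e:S}. The multipliers in \eqref{e:S} are $p$-periodic and the translations lie in $q\ZZ$. Therefore $S$, and with it $S^{-1/2}$, commutes with $\pi(\lambda)$ for all $\lambda\in\Gamma$. It follows that the orthonormal basis $S^{-1/2}\Wil(h,\Gamma)$ equals $\Wil(g,\Gamma)$.

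It remains to show that $g$ is a Schwartz function. Choose $\varepsilon>0$ and $0<\rho<1$ such that $B=I-\varepsilon S$ has norm at most $\rho$. The binomial series gives $g=\varepsilon^{1/2}\sum_{n\ge0}\gamma_nB^nh$ with $0<\gamma_n\le1$. By \eqref{e:S}, $B^nh$ is smooth and supported in $\{|x|\le C(n+1)\}$, and all iterated commutators of $d/dx$ with $B$ are bounded on $L^2(\RR)$. The Leibniz rule yields
\[
\|x^j(B^nh)^{(k)}\|_2\le C_{j,k}(n+1)^{j+k}\rho^{n}.
\]
Hence the series converges in the Schwartz space.
\end{proof}

We can now pass to general lattices.

\begin{theorem}\label{t:plane}
Let $\Lambda$ be a lattice in $\RR^2$ with $\vol(\Lambda)=p/q\in\cQ$. Then $\Lambda$ carries a Wilson basis with two peaks and a Schwartz window. Each basis function is a linear combination of at most $2(q-p)$ Gabor atoms.
\end{theorem}

\begin{proof}
Write $\Lambda=A\ZZ^2$ with $\det A=p/q$. The matrix $\mathcal A=A\operatorname{diag}(1/p,q)$ has determinant one, so it is symplectic, and $\mathcal A\Gamma=\Lambda$. Apply the associated metaplectic operator to the basis of Proposition~\ref{p:rect}.
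\end{proof}

The reflection reverses the first column of $A$ and fixes the second. On a rectangular lattice one may therefore place the two peaks at opposite frequencies, as in \cite{DJJ91}.

We end this section with two examples. For volume $\frac38$ take $p=c=3$, $a=4$ and $b=1$. Here $m_l$ is proportional to $\cos\xi_l+\cos\frac\pi8$. After a harmless rescaling of $t$,
\[
t(0)=1,\qquad t(1)=\frac1{2\cos(\pi/8)},\qquad t(2)=\dots=t(6)=0 .
\]
Formula \eqref{e:u} gives five non-zero vectors $u_{-1},\dots,u_3\in\RR^3$. We obtain a Wilson basis of redundancy $\frac83$ with a Schwartz window and at most ten terms per function.

The second example shows that an even denominator is not necessary, at least for windows in $L^2(\RR)$. Let $p=2$, $q=5$, $c=3$, $b=1$ and $\omega=e^{-i\pi/4}$. Define $V_j:\ell^2(\ZZ)\to\ell^2(\ZZ)^2$ by $V_{j+5}=V_j\tau^3$ and
\[
V_0=\begin{bmatrix}1\\0\end{bmatrix},\quad
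V_1=\tfrac1{\sqrt2}\begin{bmatrix}1\\1\end{bmatrix},\quad
V_2=\begin{bmatrix}0\\1\end{bmatrix},\quad
V_3=\tfrac1{\sqrt2}\begin{bmatrix}\omega\tau^3\\1\end{bmatrix},\quad
V_4=\tfrac1{\sqrt2}\begin{bmatrix}\tau^3\\ \omega\end{bmatrix}.
\]
Then $V_j^*V_j=I$ and $V_j^*V_{j+1}=2^{-1/2}I$, and each $[V_j,V_{j+1}]$ is invertible. Put $w_{3j+5\nu}=V_j\delta_\nu$ and $h=\chi_{[0,2)}$, and use the first formula in Definition~\ref{d:W}. Now \eqref{e:M} has exactly two terms, so $M(x)$ is invertible with uniform bounds, and \eqref{e:MM} holds with $t(0)=1$ and $t(\pm1)=2^{-1/2}$. As above, $S^{-1/2}h$ is the window of a Wilson basis, here with trivial group $\cR$. Hence every planar lattice of volume $\frac25$ carries a Wilson basis.

\section{Wilson bases for general volumes -- the gap}\label{s:gap}

In this section we show that the bound $\frac12$ cannot be improved. Let $\Lambda\subset\RR^{2d}$ be a lattice of volume $\theta$ and let $0\ne g\in L^2(\RR^d)$. We denote by $\CC[\Lambda]$ the finitely supported sequences on $\Lambda$, and put $Db=\sum_\lambda b(\lambda)g_\lambda$ for $b\in\CC[\Lambda]$. Write $\pi(\mu)\pi(\lambda)=\omega(\mu,\lambda)\pi(\mu+\lambda)$, and define unitary operators on $\ell^2(\Lambda)$ by
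\[
L_\mu\delta_\lambda=\omega(\mu,\lambda)\delta_{\mu+\lambda},\qquad\mu\in\Lambda .
\]
Then $DL_\mu=\pi(\mu)D$. A bounded operator $A$ on $\ell^2(\Lambda)$ is called \emph{invariant} if it commutes with all $L_\mu$. In this case its matrix has constant diagonal, and $|A(\lambda,\lambda')|$ depends only on $\lambda-\lambda'$. Given a Euclidean norm on $\RR^{2d}$, let $F_n=\{\lambda\in\Lambda:|\lambda|\le n\}$, and let $\chi_n$ be the projection onto $\ell^2(F_n)$.

We need three lemmas. The first is standard, and the second is a twisted version of the argument in \cite{Ele03}.

\begin{lemma}\label{l:vol}
If $\gab(h,\Lambda)$ is a Parseval frame, then $\|h\|^2=\theta$. If it is an orthonormal system, then $\theta\ge1$.
\end{lemma}

\begin{proof}
Let $\|f\|=1$. By Moyal's identity, the integral of $\sum_\lambda|\ip{\pi(z)^*f}{h_\lambda}|^2$ over a fundamental domain of $\Lambda$ equals $\|h\|^2$. The integrand equals $1$ in the first case and is at most $1$ in the second.
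\end{proof}

\begin{lemma}\label{l:cyclic}
If $0\ne b\in\CC[\Lambda]$, then the vectors $L_\mu b$, $\mu\in\Lambda$, span a dense subspace of $\ell^2(\Lambda)$.
\end{lemma}

\begin{proof}
The projection $Q$ onto the orthogonal complement of these vectors is invariant. Let $\kappa$ be its diagonal entry. The vectors $L_\mu b$ are linearly independent, because their supports have distinct lexicographic maxima, and $|F_n|-o(|F_n|)$ of them are supported in $F_n$. Hence $\kappa|F_n|=\tr(\chi_nQ\chi_n)\le\rank(Q\chi_n)=o(|F_n|)$. So $\kappa=0$ and $Q=0$.
\end{proof}

\begin{lemma}\label{l:sparse}
Let $z(b)=\|Db\|^2$, or let $z(b)=\ip{Zb}{b}$ for a non-zero positive invariant operator $Z$. Then for every $N$ there is $\varepsilon>0$ such that $z(b)\ge\varepsilon\|b\|^2$ for all $b$ with at most $N$ non-zero entries.
\end{lemma}

\begin{proof}
We have $z(b)>0$ for $0\ne b\in\CC[\Lambda]$. This is Theorem~\ref{t:known}(a) in the first case and follows from Lemma~\ref{l:cyclic} in the second. In both cases $z(L_\mu b)=z(b)$, and the matrix entries of the form $z$ tend to zero as $|\lambda-\lambda'|\to\infty$.

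Suppose that $\|b_n\|=1$, that $b_n$ has at most $N$ non-zero entries, and that $z(b_n)\to0$. Enumerate the supports, and pass to a subsequence along which each difference of two support points is constant or tends to infinity. Then $b_n=\sum_sL_{\mu_{n,s}}b_{n,s}$ with a fixed number of disjointly supported terms, where the $b_{n,s}$ are supported in a fixed finite set and $|\mu_{n,s}-\mu_{n,s'}|\to\infty$ for $s\ne s'$. We may assume that $b_{n,s}\to b^{(s)}$. Then $\sum_s\|b^{(s)}\|^2=1$ and $\sum_sz(b^{(s)})=\lim z(b_n)=0$, a contradiction.
\end{proof}

\begin{theorem}\label{t:gap}
If a lattice $\Lambda\subset\RR^{2d}$ carries a Wilson basis with a window $g\in L^2(\RR^d)$, then $\vol(\Lambda)\le\frac12$ or $\vol(\Lambda)=1$.
\end{theorem}

\begin{proof}
We will construct an operator $Y$ which maps a subspace of $\ell^2(\Lambda)$ of relative dimension $\theta$ into its orthogonal complement, and which is bounded below on subspaces of relative dimension close to one.

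\emph{Step 1: the coefficient operator.} Choose an $\cR$-invariant Euclidean norm and consider the pseudometric $\varrho(\lambda,\lambda')=\min_{\gamma\in\cR}|\lambda-\gamma\lambda'|$. Balls of a fixed $\varrho$-radius contain boundedly many lattice points. We have $\psi_j=Dc_j$, where the support of $c_j\in\CC[\Lambda]$ has $\varrho$-diameter at most $r$, for some $r>0$ independent of $j$. By Lemma~\ref{l:sparse} the norms $\|c_j\|$ are bounded. The $c_j$ are linearly independent, so each point lies in boundedly many of their supports. Hence
\[
X=\sum_j\ip{\,\cdot\,}{c_j}\,c_j
\]
is a bounded positive operator on $\ell^2(\Lambda)$, and $X(\lambda,\lambda')=0$ if $\varrho(\lambda,\lambda')>r$.

Let $Cf=(\ip f{g_\lambda})_\lambda$, defined for those $f$ for which $Cf\in\ell^2(\Lambda)$. This operator is closed, and $C\pi(\mu)=L_\mu C$. It is densely defined, because $\gab(f,\Lambda)$ is a Bessel sequence for every Schwartz function $f$. Since $\{\psi_j\}$ is an orthonormal basis,
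\begin{equation}\label{e:X}
\ip{XCf}{Cf}=\|f\|^2\quad(f\in\operatorname{dom}C),\qquad \|DXb\|^2=\ip{Xb}{b}\quad(b\in\CC[\Lambda]).
\end{equation}
In particular $C$ is bounded below. In the polar decomposition $C=V|C|$, the operator $V$ is therefore an isometry, and $V\pi(\mu)=L_\mu V$. The function $V^*\delta_0$ generates the Parseval frame $\{V^*\delta_\lambda\}$. By Lemma~\ref{l:vol}, the invariant projection $P=VV^*$ onto the range of $C$ has diagonal $\theta$. Thus $\theta\le1$, and from now on we assume $\theta<1$.

\emph{Step 2: averaging.} Let $X_0$ be a weak operator cluster point of the averages $|F_n|^{-1}\sum_{\mu\in F_n}L_\mu^*XL_\mu$. Then $X_0$ is positive and invariant, and $\ip{X_0Cf}{Cf}=\|f\|^2$.

Suppose that $|\lambda-\lambda'|>r$ and $X(\lambda+\mu,\lambda'+\mu)\ne0$. Then $|\mu-\gamma\mu|\le r+|\lambda|+|\lambda'|$ for some $\gamma\ne I$ in $\cR$, which holds for only $o(|F_n|)$ points $\mu\in F_n$. Hence $X_0(\lambda,\lambda')=0$ for $|\lambda-\lambda'|>r$. In particular $0\neq X_0\delta_0\in\CC[\Lambda]$, and $X_0$ has dense range by Lemma~\ref{l:cyclic}. The self-adjoint operator $Y=X-X_0$ satisfies
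\begin{equation}\label{e:Y}
PYP=0,\qquad Y(\lambda,\lambda')=0\quad\text{if }\varrho(\lambda,\lambda')>r .
\end{equation}

\emph{Step 3: a lower bound for $Y$.} For $b\in\CC[\Lambda]$ put $z(b)=\ip{X_0b}b-\|DX_0b\|^2$. For $f\in\operatorname{dom}C$ the Cauchy--Schwarz inequality gives
\[
|\ip f{DX_0b}|=|\ip{Cf}{X_0b}|\le\|f\|\,\ip{X_0b}b^{1/2}.
\]
So $0\le z(b)\le\|X_0\|\|b\|^2$, and $z(b)=\ip{Zb}b$ for a positive invariant operator $Z$. If $Z=0$, then $X_0^{1/2}b\mapsto DX_0b$ extends to an isometry $K:\ell^2(\Lambda)\to L^2(\RR^d)$ with $KL_\mu=\pi(\mu)K$. Then $\gab(K\delta_0,\Lambda)$ is orthonormal, which contradicts Lemma~\ref{l:vol}. Thus $Z\ne0$.

Let $b$ have at most $N$ non-zero entries. The number of non-zero entries of $Yb$ is then bounded in terms of $N$, so $\|DYb\|\le C_N\|Yb\|$. Using $X_0=X-Y$ and \eqref{e:X}, we get
\[
z(b)=-\ip{Yb}b+2\operatorname{Re}\ip{DXb}{DYb}-\|DYb\|^2\le C_N'\|b\|\,\|Yb\|.
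\]
By Lemma~\ref{l:sparse} there is $\varepsilon_N>0$ with
\begin{equation}\label{e:low}
\|Yb\|\ge\varepsilon_N\|b\|\qquad\text{whenever $b$ has at most $N$ non-zero entries.}
\end{equation}

Now fix $\eta>0$. Choose a point $x_0$ with trivial stabilizer in $\cR$ and let
\[
\Omega=\{x\in\RR^{2d}:\ |x-x_0|<|x-\gamma x_0|\text{ for all }\gamma\in\cR\setminus\{I\}\}.
\]
The cones $\gamma\Omega$ are disjoint and cover $\RR^{2d}$ up to finitely many hyperplanes. Tile $\RR^{2d}$ by cubes of side $R$, keep those contained in $\Omega$, and replace each of them by the concentric cube $Q$ of side $R-4r$. Let $\cO$ be the union of the sets $\Lambda\cap\cR Q$. For $R$ large enough, $\liminf_n|\cO\cap F_n|/|F_n|\ge1-\eta$.

The sets $\Lambda\cap\cR Q$ have bounded cardinality and mutual $\varrho$-distance greater than $2r$. By \eqref{e:Y}, $Y$ maps sequences supported in different ones to sequences with disjoint supports. Hence \eqref{e:low} gives an $\varepsilon>0$ with
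\begin{equation}\label{e:O}
\|Yb\|\ge\varepsilon\|b\|\qquad\text{for all }b\in\ell^2(\cO).
\end{equation}

\emph{Step 4: counting dimensions.} We use Landau's trace method \cite{Lan67}. The operator $A=\chi_nP\chi_n$ has trace $\theta|F_n|$. By dominated convergence,
\[
\tr(A-A^2)=\|(I-\chi_n)P\chi_n\|_{HS}^2=\sum_\mu|P(\mu,0)|^2\,|(F_n+\mu)\setminus F_n|=o(|F_n|).
\]
Let $\Pi\le\chi_n$ be the spectral projection of $A$ for $[\frac12,1]$. Since $|\chi_{[1/2,1]}(x)-x|\le2x(1-x)$ on $[0,1]$, the trace norm of $\Pi-A$ is $o(|F_n|)$. Therefore
\[
\rank\Pi=\theta|F_n|+o(|F_n|),\qquad\|\Pi-P\chi_n\|_{HS}^2=o(|F_n|).
\]
Since $PYP=0$, we have $\Pi Y\Pi=(\Pi-\chi_nP)Y\Pi+\chi_nPY(\Pi-P\chi_n)$. Thus $\|\Pi Y\Pi\|_{HS}^2=o(|F_n|)$.

Consider the space
\[
\mathcal N=\{b\in\ell^2(\cO\cap F_{n-r}):\ (\chi_n-\Pi)b=0,\ (\chi_n-\Pi)Yb=0\}.
\]
Its dimension is at least $|\cO\cap F_{n-r}|-2\rank(\chi_n-\Pi)\ge(2\theta-1-\eta-o(1))|F_n|$. For $b\in\mathcal N$ the sequence $Yb$ is supported in $F_n$, so $\Pi Y\Pi b=Yb$. By \eqref{e:O},
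\[
\varepsilon^2\dim\mathcal N\le\|\Pi Y\Pi\|^2_{HS}=o(|F_n|).
\]
Hence $2\theta-1\le\eta$. Since $\eta$ was arbitrary, $\theta\le\frac12$.
\end{proof}

\begin{corollary}\label{c:plane}
The volumes of the lattices in $\RR^2$ that carry a Wilson basis with a Schwartz window form a dense subset of $(0,\frac12]$.
\end{corollary}

\begin{proof}
By Theorems~\ref{t:plane} and~\ref{t:gap} we only have to exclude volume $1$. By \eqref{e:X}, the Schwartz window of a Wilson basis generates a Gabor frame. For volume $1$ this contradicts the Balian--Low theorem.
\end{proof}

\section{Wilson bases for general volumes -- the multivariate case}\label{s:multi}

In dimension $d\ge2$ the volume no longer determines a lattice up to symplectic maps. However, each function in Definition~\ref{d:W} involves only one value of $m$. In a tensor product we may therefore shift the remaining factors by an amount that depends on $m$. The same device underlies triangular cube tilings and the Gabor bases of \cite{GLW15}.

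Call a basis $\alpha_1,\beta_1,\dots,\alpha_d,\beta_d$ of a lattice \emph{triangular with diagonal} $(\theta_1,\dots,\theta_d)$ if
\[
\sigma(\alpha_j,\beta_j)=\theta_j>0,\qquad\sigma(\alpha_j,\alpha_k)=\sigma(\alpha_j,\beta_k)=0\quad\text{for }j<k .
\]
The remaining $d(d-1)$ symplectic products are arbitrary. The volume of a lattice is the modulus of the Pfaffian of the matrix of symplectic products of a basis, so here it equals $\theta_1\cdots\theta_d$.

\begin{proposition}\label{p:triang}
Suppose that $\Lambda\subset\RR^{2d}$ has a triangular basis with all $\theta_j\in\cQ\cup\{1\}$. Then $\Lambda$ carries a Wilson basis. If all $\theta_j$ lie in $\cQ$, the window can be chosen in the Schwartz space.
\end{proposition}

\begin{proof}
Write $\theta_1=p/q$ in lowest terms. The lattice $p\ZZ\times\frac1q\ZZ$ carries a Wilson basis $\{\psi_{r,\nu,m}\}$, with window $g$, in which $\psi_{r,\nu,m}$ involves only atoms $g_{pk,m/q}$ with $k$ near $\pm q\nu$. For $\theta_1\in\cQ$ this is Proposition~\ref{p:rect}. For $\theta_1=1$ we take the Gabor basis generated by $\chi_{[0,1)}$. After a metaplectic transform this settles $d=1$, and we proceed by induction.

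The matrix of symplectic products of $\alpha_2,\dots,\beta_d$ is non-degenerate. It is therefore also the matrix of symplectic products of a basis $\alpha_2',\dots,\beta_d'$ of $\RR^{2d-2}$. By induction, the lattice $\Lambda'$ generated by this basis carries a Wilson basis $\{\psi_j'\}$, with window $g'$ and group $\cR'$. Define $\zeta\in\RR^{2d-2}$ by
\[
\sigma(\zeta,\alpha_k')=\sigma(\beta_1,\alpha_k),\qquad\sigma(\zeta,\beta_k')=\sigma(\beta_1,\beta_k),\qquad 2\le k\le d.
\]
In $\RR^2\times\RR^{2d-2}$, the vectors $(p,0;0)$, $(0,\frac1q;\zeta)$, $(0,0;\alpha_k')$, $(0,0;\beta_k')$ have the same symplectic products as the given basis. After a symplectic map we may thus assume that
\[
\Lambda=\{(pk,m/q;\,\lambda'+m\zeta):\ k,m\in\ZZ,\ \lambda'\in\Lambda'\}.
\]
For each $m$, the family $\{\pi(m\zeta)\psi_j'\}_j$ is an orthonormal basis for $L^2(\RR^{d-1})$. Hence the functions $\psi_{r,\nu,m}\otimes\pi(m\zeta)\psi_j'$ form an orthonormal basis for $L^2(\RR^d)$. They form a Wilson system on $\Lambda$ with window $g\otimes g'$, for the group of maps $(k,m,\lambda')\mapsto(\pm k,m,\gamma\lambda')$, $\gamma\in\cR'$.
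\end{proof}

In particular, we obtain a Wilson basis with a Schwartz window on every lattice
\[
\Lambda=\begin{bmatrix}A&B\\0&D\end{bmatrix}\ZZ^{2d},\qquad A^TD\text{ lower triangular with diagonal entries in }\cQ,
\]
where $B$ is an arbitrary real $d\times d$ matrix. For $d=1$ and $AD=\frac12$ this includes the Hermite normal form used in \cite{KS05}. If $A^TD$ or $B^TD-D^TB$ has an irrational entry, the values of $\sigma$ on $\Lambda\times\Lambda$ do not lie in a cyclic group, so $\Lambda$ is not a symplectic lattice.

\begin{theorem}\label{t:closure}
Let $d\ge1$. The closure of the set of lattices in $\RR^{2d}$ that carry a Wilson basis is
\[
\{\Lambda:\ \vol(\Lambda)\le\tfrac12\ \text{ or }\ \vol(\Lambda)=1\}.
\]
Every lattice of volume at most $2^{-d}$ is a limit of lattices that carry a Wilson basis with a Schwartz window.
\end{theorem}

\begin{proof}
One inclusion is Theorem~\ref{t:gap}, and volume $1$ is covered by Theorem~\ref{t:known}(b). The map sending a generator matrix to the matrix of symplectic products of its columns is open, since it is an orbit map for the transitive action of $GL(2d,\RR)$ on non-degenerate skew forms. By Proposition~\ref{p:triang} it therefore suffices to prove the following for $\kappa=1$ and $\kappa=\frac12$.

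\emph{Every real skew form $\Theta$ on $\ZZ^{2d}$ with $0<|\Pf\Theta|<\frac12\kappa^{d-1}$ is a limit of forms for which $\ZZ^{2d}$ has a triangular basis with diagonal $(\kappa,\dots,\kappa,\theta_d)$, where $\theta_d\in\cQ$.}

For $d=1$ this is the density of $\cQ$. Let $d\ge2$, let $M$ be a large integer, and put
\[
\alpha=(M^2,M,1,0,\dots,0)^T,\qquad y=\kappa^{-1}\Theta^T\alpha .
\]
Then $y\perp\alpha$ and $|y|=O(M^2)$. A basis of $\alpha^\perp$ is given by $(-1,M,0,\dots,0)^T$, $(0,-1,M,0,\dots,0)^T$ and $\delta_4,\dots,\delta_{2d}$. The first two coefficients of $y$ in this basis are $O(M)$. Change each coefficient by at most $1$ to an integer, such that the first becomes some $n\ne0$. Then change the coefficient of $\delta_4$ by at most $|n|$ to make it congruent to $1$ modulo $n$. This produces an integer vector $\xi\perp\alpha$ with $|\xi-y|=O(M)$. It is primitive, because its first and fourth entries are coprime.

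With $v=\kappa(\xi-y)$, the skew matrix
\[
\Theta'=\Theta+\frac{\alpha v^T-v\alpha^T}{|\alpha|^2}
\]
satisfies $\alpha^T\Theta'=\kappa\xi^T$ and $\|\Theta'-\Theta\|=O(1/M)$. Choose $\beta\in\ZZ^{2d}$ with $\xi\cdot\beta=1$. Since $\alpha$ is primitive, $\ZZ^{2d}=\ZZ\alpha\oplus\ZZ\beta\oplus K$ for a subgroup $K\subset\xi^\perp$. Then $\Theta'(\alpha,\beta)=\kappa$ and $\Theta'(\alpha,K)=0$, so $|\Pf(\Theta'|_K)|=|\Pf\Theta'|/\kappa$. For large $M$ this number lies in $(0,\frac12\kappa^{d-2})$. Keeping $M$ fixed, apply the induction hypothesis to $\Theta'|_K$ and leave all products involving $\alpha$ or $\beta$ unchanged.
\end{proof}

Finally, a second variable allows us to remove the parity condition on the denominator.

\begin{theorem}\label{t:rational}
Let $d\ge2$ and let $\theta>0$ be rational. Then the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] Some lattice of volume $\theta$ in $\RR^{2d}$ carries a Wilson basis.
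\item[\rm(ii)] $\theta\le\frac12$ or $\theta=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{t:gap}, (i) implies (ii). For the converse we may assume $\theta\le\frac12$. We may also assume $d=2$, by taking tensor products with a Gabor basis. Write $\theta=p/q$ with $q$ even, not necessarily in lowest terms, and define $w_k$ and $V_j$ by \eqref{e:w} with $c=1$. Put
\[
g(x,y)=q^{-1/2}\sum_{j,s=0}^{p-1}(T_p^{-1/2})_{js}\,\chi_{[j,j+1)}(x)\,\chi_{[s,s+1)}(y).
\]
The functions
\[
e^{2\pi i(mx/q+m'y)}\sum_kw_k(r,\nu)\,g(x-k,\,y-pk'),\qquad0\le r<p,\quad\nu,m,m',k'\in\ZZ,
\]
form a Wilson system on $(\ZZ\times p\ZZ)\times(\frac1q\ZZ\times\ZZ)$, a lattice of volume $\theta$. It suffices to show that those with $k'=0$ form an orthonormal basis for $L^2(\RR\times[0,p))$.

Fix $(x,y)\in[0,q)\times[0,1)$ and let $N=\lfloor x\rfloor$. For $n\in\ZZ$ and $0\le s<p$,
\[
q^{1/2}\sum_k g(x+qn-k,\,y+s)\,w_k=\sum_{j=0}^{p-1}(T_p^{-1/2})_{js}\,V_{N-j}\delta_n .
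\]
By Lemma~\ref{l:V} these vectors, indexed by $(n,s)$, form an orthonormal basis of $\cH$. Taking Fourier series in $(m,m')$, as in the proof of Proposition~\ref{p:rect}, we see that the synthesis operator is unitary.
\end{proof}

\section{Conclusion}\label{s:conc}

The volume $\frac12$ is the largest volume below $1$ at which Wilson bases exist, and it is far from being the only one. In the plane, well-localized Wilson bases with two peaks exist on all lattices with volume in a dense subset of $(0,\frac12]$. In every dimension we have determined the closure of the set of lattices that carry a Wilson basis, and for $d\ge2$ the set of their rational volumes.

These results fall short of a classification of the individual lattices. The natural statement in the plane would be that a Wilson basis with a Schwartz window exists if and only if the volume is a rational number at most $\frac12$. We have neither proved nor disproved this. Our construction does not reach general odd denominators, and Theorem~\ref{t:gap} says nothing about irrational volumes below $\frac12$. For $d\ge2$ we also do not know whether Schwartz windows are possible for volumes in $(2^{-d},\frac12]$.

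\begin{thebibliography}{99}

\bibitem{Bek04}
{\sc B.~Bekka}, {\em Square integrable representations, von Neumann algebras and an application to Gabor analysis}, J. Fourier Anal. Appl., 10 (2004), pp.~325--349.

\bibitem{BO}
{\sc D.G. Bhimani and K.A. Okoudjou}, {\em Bimodal Wilson systems in $L^2(\RR)$}, arXiv:1812.08020.

\bibitem{BJLO17}
{\sc M.~Bownik, M.S. Jakobsen, J.~Lemvig, and K.A. Okoudjou}, {\em On Wilson bases in $L^2(\RR^d)$}, SIAM J. Math. Anal., 49 (2017), pp.~3999--4023.

\bibitem{CP26}
{\sc A.~Caragea and G.~Pfander}, {\em Schwartz-class Gabor windows and the Balian--Low classification}, arXiv:2609.06255.

\bibitem{DJJ91}
{\sc I.~Daubechies, S.~Jaffard, and J.-L. Journ\'e}, {\em A simple Wilson orthonormal basis with exponential decay}, SIAM J. Math. Anal., 22 (1991), pp.~554--572.

\bibitem{DLT26}
{\sc J.~de Dios Pont, L.~Liehr, and M.A. Taylor}, {\em On the existence problem of regular Gabor frames}, arXiv:2606.26052.

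\bibitem{Ele03}
{\sc G.~Elek}, {\em On the analytic zero divisor conjecture of Linnell}, Bull. London Math. Soc., 35 (2003), pp.~236--238.

\bibitem{GLW15}
{\sc J.-P. Gabardo, C.-K. Lai, and Y.~Wang}, {\em Gabor orthonormal bases generated by the unit cubes}, J. Funct. Anal., 269 (2015), pp.~1515--1538.

\bibitem{GK}
{\sc L.~Golinskii and M.~Kudryavtsev}, {\em An inverse spectral theory for finite CMV matrices}, arXiv:0705.4353.

\bibitem{Gro01}
{\sc K.~Gr\"ochenig}, {\em Foundations of Time-Frequency Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{KS05}
{\sc G.~Kutyniok and T.~Strohmer}, {\em Wilson bases for general time-frequency lattices}, SIAM J. Math. Anal., 37 (2005), pp.~685--711.

\bibitem{Lan67}
{\sc H.J. Landau}, {\em Necessary density conditions for sampling and interpolation of certain entire functions}, Acta Math., 117 (1967), pp.~37--52.

\bibitem{Lin99}
{\sc P.A. Linnell}, {\em Von Neumann algebras and linear independence of translates}, Proc. Amer. Math. Soc., 127 (1999), pp.~3269--3277.

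\bibitem{Wil87}
{\sc K.G. Wilson}, {\em Generalized Wannier functions}, preprint, 1987.

\bibitem{Woj08}
{\sc P.~Wojdy{\l}{\l}o}, {\em Characterization of Wilson systems for general lattices}, Int. J. Wavelets Multiresolut. Inf. Process., 6 (2008), pp.~305--314.

\bibitem{Woj11}
{\sc P.~Wojdy{\l}{\l}o}, {\em Wilson system for triple redundancy}, Int. J. Wavelets Multiresolut. Inf. Process., 9 (2011), pp.~151--167.

\end{thebibliography}
\end{document}
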